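\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}
\title{\bf The cyclic PBW basis for the\\ positive part of $U_q(\widehat{\mathfrak{sl}}_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terwilliger showed that three families of alternating words, taken in any of six block orders, give a PBW basis for the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$. We extend this theorem to $U_q(\widehat{\mathfrak{sl}}_n)$ for all $n\geq2$, using the words that run around the Dynkin diagram. The new PBW basis is valid for a larger class of orders, and it is a basis over $\mathbb Z[q,q^{-1}]$ for the dual of Lusztig's integral form. For $q$ not a root of unity, we show that all linear orders are allowed for all $n$ if and only if $(q^2-1)^{-1}$ is not an algebraic integer. For generic $q$ we determine the affine types that admit a PBW basis of words.
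\end{abstract}

\section{Introduction}

Let $q$ be a nonzero element of a field, not a root of unity. Rosso \cite{rosso} realized the positive part of a quantum group as the subalgebra $U$ generated by the letters in a $q$-shuffle algebra. In affine type, PBW bases for $U$ are usually built from root vectors \cite{damiani,beck,bcp}, which are in general long linear combinations of words. For $\widehat{\mathfrak{sl}}_2$, Terwilliger found a PBW basis whose elements are single words in the two letters $x,y$, namely
\begin{align}
W_{-k}=x(yx)^k,\qquad \tilde G_{k+1}=(xy)^{k+1},\qquad W_{k+1}=y(xy)^k\qquad(k\geq0).
\label{eq:alt}
\end{align}
His theorem \cite[Theorem~10.1]{alt} allows the orders in which these three families form three consecutive blocks.
\medskip

\noindent Later work treated a central extension \cite{ace}, a Freidel--Maillet presentation \cite{bas}, and the relation to other PBW bases \cite{ruan1}. Recently Zhu \cite{zhu} lifted the alternating PBW bases to the $q$-Onsager algebra, again in the block orders. He also showed that Damiani's root vectors give a PBW basis in every linear order. All of this work concerns algebras attached to $\widehat{\mathfrak{sl}}_2$. It is natural to ask whether Terwilliger's theorem extends to higher rank, whether it holds integrally, and whether the order matters. We answer these three questions.
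\medskip

\noindent For $\widehat{\mathfrak{sl}}_n$ the letters are $x_i$, $i\in\mathbb Z/n\mathbb Z$. We call a nonempty word $x_ax_{a+1}x_{a+2}\cdots$ {\it cyclic}. Let $\Omega$ be the set of all cyclic words except the powers of $x_0x_1\cdots x_{n-1}$. For $n=2$ this is the set (\ref{eq:alt}). Our results are the following.
\begin{itemize}
\item The set $\Omega$ is a PBW basis for $U$ in every order for which the words beginning with $x_0$ all precede, or all follow, the words ending with $x_{n-1}$. The other words may be placed anywhere. The ordered monomials are also a $\mathbb Z[q,q^{-1}]$-basis for the dual integral form (Theorem \ref{thm:main}). Already for $n=2$ this strengthens \cite[Theorem~10.1]{alt}.
\item The set $\Omega$ is a PBW basis for every $n$ and every linear order if and only if $(q^2-1)^{-1}$ is not a root of a monic integer polynomial (Theorem \ref{thm:all}). So the order is irrelevant when $q$ is rational or transcendental, and in positive characteristic. On the other hand, for $q^2=1/2$ there is an order in which (\ref{eq:alt}) is not a PBW basis.
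\item Over $\mathbb Q(q)$, the affine types for which $U$ has a PBW basis of words are exactly $A^{(1)}_\ell$, $C^{(1)}_\ell$, $A^{(2)}_{2\ell}$, $D^{(2)}_{\ell+1}$ (Theorem \ref{thm:types}).
\end{itemize}

\noindent Two known constructions are close to ours, and we borrow from both. First, the cyclic words are matrix coefficients of the vector representation. Hence they satisfy relations governed by Jimbo's $R$-matrix \cite{jimbo}, along with a quantum determinant relation. PBW theorems for the full set of such generators are known for $\widehat{\mathfrak{gl}}_n$, where no determinant relation is imposed \cite{gm,negut}. Second, cyclic words are the segments of the cyclic quiver, and $U$ has bases indexed by aperiodic multisegments \cite{ringel,ariki,ltv,dd,ddx}. Aperiodicity is a joint condition on the factors of a monomial, so the aperiodic monomials do not form a PBW basis in the sense of \cite{alt}. Our task is to remove one whole family of generators using the determinant relation, and to decide for which orders this can be done. We prove what we need from both constructions directly in the $q$-shuffle algebra.
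\medskip

\noindent Sections 2 and 3 introduce $U$ and the cyclic words. Sections 4 and 5 contain the commutator and determinant relations. Section 6 gives a spanning set, and Section 7 gives the tool for linear independence. The PBW basis is obtained in Section 8. Arbitrary orders are treated in Section 9 and the other affine types in Section 10. Section 11 lists some questions that remain.

\section{The algebra $U$}

Let $\mathbb F$ be a field, and let $0\neq q\in\mathbb F$ not be a root of unity. Let $\Lambda$ be the subring of $\mathbb F$ generated by $q,q^{-1}$. In the {\it generic case}, $q$ is an indeterminate and $\mathbb F=\mathbb Q(q)$. Write $[k]_q=(q^k-q^{-k})/(q-q^{-1})$ and $[k]_q^!=[1]_q[2]_q\cdots[k]_q$.

\begin{definition}\rm (See \cite[Definition~2.1]{alt}.) Let $X$ be a linearly ordered subset of an algebra. The {\it ordered monomials} in $X$ are the products $u_1u_2\cdots u_m$ with $m\geq0$ and $u_1\leq\cdots\leq u_m$ in $X$. If they form a basis for the algebra, then $X$ with its order is a {\it PBW basis}.
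\end{definition}

\noindent Fix $n\geq2$ and put $I=\mathbb Z/n\mathbb Z$. Let $\mathbb V$ be the $\mathbb F$-vector space with basis the words in the letters $x_i$ $(i\in I)$. Juxtaposition denotes concatenation, and $|w|$ is the length of $w$. Put
\[
\langle x_i,x_j\rangle=2\delta_{i,j}-\delta_{i,j+1}-\delta_{i+1,j}.
\]
The $q$-shuffle product $u_1\star\cdots\star u_m$ of words is the weighted sum of all their interleavings. An interleaving receives a factor $q^{\langle y,y'\rangle}$ whenever $k<l$ and a letter $y'$ of $u_l$ is placed to the left of a letter $y$ of $u_k$. This makes $\mathbb V$ an associative algebra, graded by the number of occurrences of each letter. Infinite sums below are taken in the completion with respect to length.

\begin{definition}\rm Let $U$ be the subalgebra of $(\mathbb V,\star)$ generated by the letters.
\end{definition}

\noindent By \cite[Theorem~15]{rosso}, $U$ is a copy of the positive part of $U_q(\widehat{\mathfrak{sl}}_n)$. As in \cite{alt} we state our results for $U$. The proofs of Theorems \ref{thm:main} and \ref{thm:all} do not use this identification.

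\begin{lemma}\label{lem:bar}
For words $u_1,\ldots,u_m$, the $q$-shuffle product $u_1\star\cdots\star u_m$ is a power of $q$ times the $q^{-1}$-shuffle product of $u_m,\ldots,u_1$.
\end{lemma}
\begin{proof} For each interleaving the ratio of the two weights is $\prod q^{\langle y,y'\rangle}$, taken over all pairs of letters from different factors.
\end{proof}

\begin{definition}\rm A {\it pattern} is a sequence $\mathbf p=(i_1,k_1;\ldots;i_t,k_t)$ with $t\geq 0$, $i_j\in I$ and $k_j\geq1$. For $f\in\mathbb V$ put
\[
\phi_{\mathbf p}(f)=\frac{\text{coefficient of }x_{i_1}^{k_1}\cdots x_{i_t}^{k_t}\text{ in }f}{[k_1]^!_q\cdots[k_t]_q^!}.
\]
Let $U_\Lambda$ be the set of $f\in U$ such that $\phi_{\mathbf p}(f)\in\Lambda$ for all patterns $\mathbf p$.
\end{definition}

\noindent The functional $\phi_{\mathbf p}$ is the pairing with a product of divided powers. Thus in the generic case $U_\Lambda$ is the dual of Lusztig's integral form, which is the lattice spanned by the dual canonical basis; compare \cite[Section~2]{leclerc}.

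\section{The cyclic words}

\begin{definition}\rm For $a\in I$ and $r\geq0$, the {\it path} with {\it source} $a$ and length $r$ is
\[
[a;r]=x_ax_{a+1}\cdots x_{a+r-1}.
\]
Its {\it target} is $a+r\in I$. A path of positive length is a {\it cyclic word}. A path of length zero is {\it trivial}, and equals $1$ in $\mathbb V$.
\end{definition}

\begin{definition}\rm We divide the cyclic words into four types. The last column shows the notation of \cite{alt} for $n=2$, $x=x_1$, $y=x_0$.
\begin{center}
\begin{tabular}{c|cc|c}
type & source & target & $n=2$\\ \hline
outgoing & $0$ & $\neq0$ & $W_{k+1}$\\
incoming & $\neq0$ & $0$ & $W_{-k}$\\
inner & $\neq0$ & $\neq0$ & $\tilde G_{k+1}$\\
closed & $0$ & $0$ & $G_{k+1}$
\end{tabular}
\end{center}
Let $\Omega$ be the set of cyclic words that are not closed. A linear order on $\Omega$ is {\it separated} if every outgoing word is less than every incoming word, or every incoming word is less than every outgoing word.
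\end{definition}

\noindent We will compute products of paths using matrices, which act on row vectors from the right. Let $\{e_a\}_{a\in I}$ be the standard basis for $\mathbb F^I$, and define
\[
e_aE_i=\delta_{a,i}e_{a+1},\qquad\qquad e_aK_i=q^{\delta_{a,i+1}-\delta_{a,i}}e_a.
\]
Fix $m\geq1$, and let $z_{k,i}$ $(1\leq k\leq m,\ i\in I)$ be scalars or commuting indeterminates. On $(\mathbb F^I)^{\otimes m}$ put
\[
X_{k,i}=1^{\otimes(k-1)}\otimes E_i\otimes K_i^{\otimes(m-k)},\qquad\qquad
\rho(x_i)=\sum_{k=1}^m z_{k,i}X_{k,i}.
\]
Extend $\rho$ multiplicatively to words, and let $M=\sum_w\rho(w)\,w$, summed over all words. The rows and columns of $M$ are indexed by $I^m$. For $a,b\in I$ put
\[
T^{(k)}_{a,b}=\sum_{r\geq0,\ a+r=b}z_{k,a}z_{k,a+1}\cdots z_{k,a+r-1}\,[a;r].
\]

\begin{lemma}\label{lem:M}
For $\mathbf a,\mathbf b\in I^m$,
\[
M_{\mathbf a,\mathbf b}=q^{\kappa(\mathbf a,\mathbf b)}\,T^{(1)}_{a_1,b_1}\star\cdots\star T^{(m)}_{a_m,b_m},\qquad
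\kappa(\mathbf a,\mathbf b)=\sum_{k<l}(\delta_{b_k,a_l}-\delta_{a_k,a_l}).
\]
\end{lemma}
\begin{proof} Expand each $\rho(w)$. The nonzero terms of $M_{\mathbf a,\mathbf b}$ correspond to the interleavings of $m$ paths, the $k$th running from $a_k$ to $b_k$. Let $k<l$, and suppose that path $k$ supplies the letter $x_i$ at a moment when path $l$ has reached the vertex $c$. The letters already supplied by path $l$ contribute the $q$-shuffle weight
\[
q^{\delta_{a_l,i}-\delta_{a_l,i+1}}\;q^{\delta_{c,i+1}-\delta_{c,i}}.
\]
The second factor is the eigenvalue of $K_i$ on $e_c$. The product of the first factors along path $k$ is $q^{\delta_{a_k,a_l}-\delta_{b_k,a_l}}$.
\end{proof}

\begin{definition}\rm Let $\mathbf p=(i_1,k_1;\ldots;i_t,k_t)$. A {\it $\mathbf p$-schedule} for cyclic words $u_1,\ldots,u_m$ is a sequence of subsets $J_1,\ldots,J_t$ of $\{1,\ldots,m\}$ such that $|J_j|=k_j$, and each $u_l$ is the concatenation, in order of increasing $j$, of the letters $x_{i_j}$ with $l\in J_j$.
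\end{definition}

\begin{lemma}\label{lem:sched}
The scalar $\phi_{\mathbf p}(u_1\star\cdots\star u_m)$ is a sum of powers of $q$, with one term for each $\mathbf p$-schedule.
\end{lemma}
\begin{proof} Take indeterminates $z_{l,i}=z_l$. We have $X_{l,i}^2=0$, and $X_{l',i}X_{l,i}=q^2X_{l,i}X_{l',i}$ for $l<l'$. Therefore
\[
\rho(x_i)^k=q^{k(k-1)/2}[k]_q^!\sum_{l_1<\cdots<l_k}z_{l_1}\cdots z_{l_k}X_{l_1,i}\cdots X_{l_k,i}.
\]
Apply Lemma \ref{lem:M} to the sources and targets of the $u_l$, and take the coefficient of $z_1^{|u_1|}\cdots z_m^{|u_m|}$.
\end{proof}

\section{Commutator relations for cyclic words}

In this section $m=2$, $z$ is an indeterminate, and $e_{ac}=e_a\otimes e_c$. We use two choices of parameters:
\[
\rho(x_i)=zE_i\otimes K_i+1\otimes E_i,\qquad\qquad\rho'(x_i)=E_i\otimes K_i+z\,(1\otimes E_i).
\]
Let $M,M'$ be the corresponding matrices. Put $\alpha=q-q^{-1}z^n$, $\beta=1-z^n$, $\gamma=q-q^{-1}$. The following is a form of the $R$-matrix of \cite{jimbo}:
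\[
e_{aa}R=\alpha e_{aa},\qquad e_{ac}R=\beta e_{ca}+\gamma z^ke_{ac}\quad(c=a+k,\ 1\leq k\leq n-1).
\]

\begin{lemma}\label{lem:R} We have $MR=RM'$.
\end{lemma}
\begin{proof} It suffices to show that $\rho(x_i)R=R\rho'(x_i)$. Both sides kill $e_{ac}$ unless $i\in\{a,c\}$. Write $j=i+1$, and $c=i+k$ with $2\leq k\leq n-1$. Using $\alpha=q\beta+\gamma z^n=q^{-1}\beta+\gamma$, we find that both sides send
\begin{gather*}
e_{ii}\mapsto\alpha(ze_{ij}+q^{-1}e_{ji}),\qquad e_{ij}\mapsto qz\alpha e_{jj},\qquad e_{ji}\mapsto\alpha e_{jj},\\
e_{ic}\mapsto z\beta e_{cj}+\gamma z^ke_{jc},\qquad e_{ci}\mapsto\beta e_{jc}+\gamma z^{n-k+1}e_{cj}.\qedhere
\end{gather*}
\end{proof}

\begin{proposition}\label{prop:comm}
Let $a,c\in I$ and $r,s\geq0$. Put $b=a+r$ and $d=c+s$. Then
\begin{align*}
&q^{\delta_{b,c}+\delta_{b,d}}\,[a;r]\star[c;s]-q^{\delta_{a,c}+\delta_{a,d}}\,[c;s]\star[a;r]\\
&\quad=(q-q^{-1})q^{\delta_{c,d}}\Biggl(\sum_{\substack{1\leq k\leq r\\ k\equiv c-a}}[a;s+k]\star[c;r-k]-\sum_{\substack{1\leq k\leq r\\ k\equiv b-d}}[a;r-k]\star[c;s+k]\Biggr),
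\end{align*}
where the congruences are modulo $n$.
\end{proposition}
\begin{proof} We have $R/\beta=R_0+\gamma\sum_{k\geq1}z^kR_k$, where $e_{ac}R_0=q^{\delta_{a,c}}e_{ca}$ and $e_{ac}R_k=\delta_{c,a+k}e_{ac}$ for $k\geq1$. Let $M^{r,s}$ be the matrix whose row $(a,c)$ has the entry $q^{\delta_{a+r,c}-\delta_{a,c}}[a;r]\star[c;s]$ in column $(a+r,c+s)$, and zeros elsewhere. By Lemma \ref{lem:M}, $M=\sum z^rM^{r,s}$ and $M'=\sum z^sM^{r,s}$. Divide the equation of Lemma \ref{lem:R} by $\beta$, and take the coefficient of $z^r$ in length $r+s$. This gives
\[
M^{r,s}R_0-R_0M^{s,r}=\gamma\sum_{k=1}^r\bigl(R_kM^{s+k,r-k}-M^{r-k,s+k}R_k\bigr).
\]
Take the entry in row $(a,c)$ and column $(d,b)$, and multiply by $q^{\delta_{a,c}}$.
\end{proof}

\begin{corollary}\label{cor:ex}
For paths $u,v$ there is an integer $e$ such that $u\star v-q^ev\star u$ is a linear combination, with coefficients in $(q^2-1)\Lambda$, of products $u'\star v'$ of paths with the following properties:
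\begin{enumerate}
\item[\rm(i)] $u',v'$ have the same multiset of sources as $u,v$, and the same multiset of targets;
\item[\rm(ii)] $|u'|+|v'|=|u|+|v|$ and $|u'|^2+|v'|^2>|u|^2+|v|^2$.
\end{enumerate}
\end{corollary}
\begin{proof} The assertion is symmetric in $u,v$. Apply Proposition \ref{prop:comm} with $r\leq s$.
\end{proof}

\noindent By a {\it monomial} we mean a product $u_1\star\cdots\star u_m$ of cyclic words, together with its list of factors. Its {\it spread} is $\sum|u_k|^2$. Apply Corollary \ref{cor:ex} to two adjacent factors, and drop trivial paths. This rewrites the monomial in terms of the {\it swapped monomial} and some {\it correction terms}. The correction terms have the same length and larger spread.

\begin{lemma}\label{lem:sort}
Let $X$ be a linearly ordered set of cyclic words, and let $\mathcal M$ be a set of monomials with factors in $X$. Assume that whenever a member of $\mathcal M$ has adjacent factors $u\star v$ with $u>v$, the swapped monomial and the correction terms belong to $\mathcal M$. Then each member of $\mathcal M$ is a $\Lambda$-linear combination of ordered monomials in $X$.
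\end{lemma}
\begin{proof} For a fixed length the spread is bounded. Use descending induction on the spread and, for fixed spread, induction on the number of inversions.
\end{proof}

\section{The cyclic words belong to $U$}

We next obtain a quantum determinant relation. Identify $I$ with $\{1,\ldots,n\}$, so that $n$ stands for the vertex $0$. Take $m=n$, and put $z_{k,n}=q^{2k}$ and $z_{k,i}=1$ for $i\neq n$. View a permutation $\sigma\in S_n$ as the element $(\sigma_1,\ldots,\sigma_n)$ of $I^n$, and let $\ell(\sigma)$ be its number of inversions.

\begin{proposition} With these parameters,
\begin{align}
\sum_{\sigma\in S_n}(-q)^{\ell(\sigma)}q^{\kappa(\sigma,{\rm id})}\,T^{(1)}_{\sigma_1,1}\star\cdots\star T^{(n)}_{\sigma_n,n}=1.
\label{eq:det}
\end{align}
\end{proposition}
\begin{proof} Put $\xi=\sum_\sigma(-q)^{\ell(\sigma)}e_{\sigma_1}\otimes\cdots\otimes e_{\sigma_n}$. We claim that $\xi\rho(x_i)=0$. A basis vector arising in $\xi\rho(x_i)$ has $e_{i+1}$ in two positions $k<l$. It arises from exactly two permutations $\sigma,\sigma'$, with $(\sigma_k,\sigma_l)=(i,i+1)$ and $(\sigma'_k,\sigma'_l)=(i+1,i)$. Its coefficient is
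\[
(-q)^{\ell(\sigma)}qz_{k,i}+(-q)^{\ell(\sigma')}z_{l,i}.
\]
For $i<n$ we have $\ell(\sigma')=\ell(\sigma)+1$. For $i=n$ we have $\ell(\sigma)=\ell(\sigma')+2(l-k)-1$. In both cases the coefficient is zero, which proves the claim. Hence $\xi M=\xi$. Evaluate the coordinate $(1,\ldots,n)$ using Lemma \ref{lem:M}.
\end{proof}

\begin{proposition}\label{prop:inU} Every cyclic word belongs to $U$.
\end{proposition}
\begin{proof} We use induction on the length $m$, the case $m=1$ being clear. Let $m\geq2$, and apply Proposition \ref{prop:comm} with $r=1$, $c=a+1$, $s=m-1$. The left side lies in $U$. If $n\nmid m$, this shows that $[a;m]\in U$. If $m=jn$, it shows that $[a;m]-[a+1;m]\in U$ for all $a$. In this case consider the component of (\ref{eq:det}) of length $m$. The terms with at least two nontrivial factors lie in $U$, and these include all terms with $\sigma\neq{\rm id}$. Hence $\sum_{k=1}^nq^{2jk}[k;m]\in U$. Since $q$ is not a root of unity, $\sum_{k=1}^nq^{2jk}\neq0$. So each $[a;m]$ lies in $U$.
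\end{proof}

\section{Removing the closed words}

Let $\mathcal A$ be the $\Lambda$-subalgebra of $U$ generated by all cyclic words. Let $\mathcal B$ be the $\Lambda$-subalgebra generated by the outgoing and inner words, and $\mathcal K$ the one generated by the incoming words. Let $\mathcal D$ be the $\Lambda$-span of $1$ and the closed words. A product of $\Lambda$-submodules means the span of the products of their elements.

\begin{lemma}\label{lem:two}
We have $\mathcal D\subseteq\mathcal B\star\mathcal K$ and $\mathcal K\star\mathcal D\subseteq\mathcal D\star\mathcal K$.
\end{lemma}
\begin{proof} Group the terms of (\ref{eq:det}) according to $\sigma_n$, to get $\sum_{a=1}^nB_a\star T^{(n)}_{a,n}=1$. The paths occurring in $B_a$ have targets in $\{1,\ldots,n-1\}$, so the homogeneous components of $B_a$ lie in $\mathcal B$. The constant term of $B_n$ is $1$. Hence $B_n$ has an inverse whose components lie in $\mathcal B$, and
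\[
\sum_{j\geq0}q^{2nj}[0;jn]=T^{(n)}_{n,n}=B_n^{-1}-\sum_{a=1}^{n-1}B_n^{-1}\star B_a\star T^{(n)}_{a,n}.
\]
For $a<n$ the words in $T^{(n)}_{a,n}$ are incoming. This gives the first inclusion.

For the second, it suffices to show that $u\star v\in\mathcal D\star\mathcal K$ for $u$ incoming and $v$ closed. Apply Corollary \ref{cor:ex}. By (i), in each product $u'\star v'$ one factor is incoming and the other is closed or trivial. This product lies in $\mathcal D\star\mathcal K$, either at once or by descending induction on the spread.
\end{proof}

\begin{lemma}\label{lem:BK} We have $\mathcal A=\mathcal B\star\mathcal K$.
\end{lemma}
\begin{proof} Order all cyclic words so that the outgoing and inner words come first, the incoming words next, and the closed words last. Apply Lemma \ref{lem:sort} to the set of all monomials. It shows that $\mathcal A$ is the sum of the modules $\mathcal B\star\mathcal K\star\mathcal D\star\cdots\star\mathcal D$. By Lemma \ref{lem:two},
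\[
\mathcal B\star\mathcal K\star\mathcal D\subseteq\mathcal B\star\mathcal D\star\mathcal K\subseteq\mathcal B\star\mathcal K.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:span}
For every separated order, the ordered monomials in $\Omega$ span $\mathcal A$ over $\Lambda$.
\end{proposition}
\begin{proof} By Lemma \ref{lem:bar}, we may reverse the order and replace $q$ by $q^{-1}$. So assume that the outgoing words are less than the incoming words. Let $\mathcal M$ be the set of monomials in $\Omega$ in which no incoming factor stands to the left of an outgoing factor. By Lemma \ref{lem:BK}, $\mathcal M$ spans $\mathcal A$. We check the hypothesis of Lemma \ref{lem:sort}.

Let $u\star v$ with $u>v$ be adjacent factors in a member of $\mathcal M$. The order excludes the case that $u$ is outgoing and $v$ is incoming. The definition of $\mathcal M$ excludes the opposite case. In particular the swapped monomial lies in $\mathcal M$.

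Suppose that neither $u$ nor $v$ is incoming. Then neither has target $0$. By Corollary \ref{cor:ex}(i), each of $u',v'$ is outgoing, inner or trivial. One of them can be outgoing only if $u$ or $v$ is outgoing, and then no incoming factor stands to their left. So the correction terms lie in $\mathcal M$. If neither $u$ nor $v$ is outgoing, the same argument applies with sources and targets, and left and right, interchanged.
\end{proof}

\section{Aperiodic multisets}

This section is a version of the construction of distinguished words for the cyclic quiver \cite{ringel,dd,ddx}. We include a proof in the language of schedules.

\begin{definition}\rm A finite multiset $\pi$ of cyclic words is {\it aperiodic} if for every $r\geq1$ some word $[a;r]$ is absent from $\pi$. The {\it length} of $\pi$ is the sum of the lengths of its members.
\end{definition}

\begin{lemma}\label{lem:count}
For each $m$, the number of aperiodic multisets of length $m$ equals the number of ordered monomials in $\Omega$ of length $m$.
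\end{lemma}
\begin{proof} Both have the generating function $\prod_{r\geq1}(1-t^{rn})(1-t^r)^{-n}$. In the first count, the factor $1-t^{rn}$ removes the multisets that contain all $n$ words of length $r$. In the second, it removes the generator $[0;rn]$.
\end{proof}

\noindent For a cyclic word $u$, let $N_u(\pi)$ be the total number of occurrences of $u$ as a block of consecutive letters in the members of $\pi$. These numbers determine the multiplicities in $\pi$, by descending induction on the length of a word. So we get a partial order by writing $\pi'\preceq\pi$ if $N_u(\pi')\leq N_u(\pi)$ for all $u$. A schedule for a multiset means a schedule for a fixed listing of its members.

\begin{lemma}\label{lem:tri}
For each aperiodic $\pi$ there is a pattern $\mathbf p(\pi)$ such that
\begin{enumerate}
\item[\rm(i)] every multiset $\pi'$ that has a $\mathbf p(\pi)$-schedule satisfies $\pi'\preceq\pi$;
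\item[\rm(ii)] $\pi$ has exactly one $\mathbf p(\pi)$-schedule.
\end{enumerate}
\end{lemma}
\begin{proof} We use induction on the length. For empty $\pi$ take the empty pattern. Otherwise let $r$ be the greatest length of a member. By aperiodicity there is $i$ with $[i;r]\in\pi$ and $[i+1;r]\notin\pi$. Let $s$ be the greatest length of a member with source $i+1$, or $s=0$ if there is none. Then $s<r$. Mark the members with source $i$ and length greater than $s$, and let $k\geq1$ be their number. Delete the first letter of each marked member, discard trivial paths, and call the result $\pi^-$.

For $l>s$ the word $[i;l]$ is absent from $\pi^-$. For $1\leq l\leq s$ the same words of length $l$ occur in $\pi^-$ as in $\pi$. So $\pi^-$ is aperiodic. Define $\mathbf p(\pi)=(i,k;\mathbf p(\pi^-))$.

Consider a $\mathbf p(\pi)$-schedule for $\pi'$. Its first step deletes an initial $x_i$ from $k$ members, leaving a multiset $\pi''$. By induction $\pi''\preceq\pi^-$. If the source of $u$ is not $i$, then
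\[
N_u(\pi')=N_u(\pi'')\leq N_u(\pi^-)=N_u(\pi).
\]
If $u=[i;l]$ with $l\leq s+1$, then
\begin{align}
N_u(\pi')\leq N_u(\pi'')+k\leq N_u(\pi^-)+k=N_u(\pi).
\label{eq:mid}
\end{align}
If $u=[i;l]$ with $l>s+1$, put $v=[i+1;l-1]$. No member of $\pi$ begins with $v$, so $N_v(\pi)=N_u(\pi)$. By the first case, $N_u(\pi')\leq N_v(\pi')\leq N_v(\pi)=N_u(\pi)$. This proves (i).

If $\pi'=\pi$, then equality holds in (\ref{eq:mid}) for $l=s+1$. So the first step must choose exactly the marked members. By induction this choice can be completed in exactly one way, which proves (ii).
\end{proof}

\section{The cyclic PBW basis for $U$}

\begin{theorem}\label{thm:main}
Let $n\geq2$, and give $\Omega$ any separated order. Then $\Omega$ is a PBW basis for $U$. Moreover $U_\Lambda=\mathcal A$, and the ordered monomials in $\Omega$ form a $\Lambda$-basis for $U_\Lambda$.
\end{theorem}
\begin{proof} Fix $m$, and let a subscript $m$ denote the component of length $m$. Let $\Pi$ be the set of aperiodic multisets of length $m$. Define
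\[
\Phi:U_m\to\mathbb F^{\Pi},\qquad f\mapsto\bigl(\phi_{\mathbf p(\pi)}(f)\bigr)_{\pi\in\Pi}.
\]
By Lemma \ref{lem:sched} and Proposition \ref{prop:inU} we have $\mathcal A\subseteq U_\Lambda$, so $\Phi(\mathcal A_m)\subseteq\Lambda^\Pi$. For $\pi'\in\Pi$ let $t_{\pi'}\in\mathcal A_m$ be the product of its members in some order. By Lemmas \ref{lem:sched} and \ref{lem:tri}, the matrix $\bigl(\phi_{\mathbf p(\pi)}(t_{\pi'})\bigr)$ is triangular with respect to $\preceq$, with powers of $q$ on the diagonal. Therefore $\Phi(\mathcal A_m)=\Lambda^\Pi$.

The ordered monomials of length $m$ span $\mathcal A_m$ over $\Lambda$ by Proposition \ref{prop:span}. They span $U_m$ over $\mathbb F$, since $\mathcal A$ contains the letters. Their images under $\Phi$ span $\mathbb F^\Pi$, and their number is $|\Pi|$ by Lemma \ref{lem:count}. So they are linearly independent and $\Phi$ is bijective. Finally, if $f\in U_m\cap U_\Lambda$ then $\Phi(f)\in\Lambda^\Pi=\Phi(\mathcal A_m)$, so $f\in\mathcal A_m$.
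\end{proof}

\begin{remark}\rm For $n=2$, each of the six block orders in \cite[Theorem~10.1]{alt} is separated. In a general separated order, each $\tilde G_k$ may be placed anywhere. The automorphism $x_i\mapsto x_{i+1}$ lets us replace the vertex $0$ by any other vertex, and in this way we also recover \cite[Theorem~10.2]{alt}.
\end{remark}

\begin{corollary}
Take the generic case. Let $\mathbf k$ be any commutative ring, made into a $\Lambda$-algebra by sending $q$ to a unit of $\mathbf k$. Then $\Omega$, in any separated order, is a PBW basis for the $\mathbf k$-algebra $\mathbf k\otimes_\Lambda U_\Lambda$. In particular this holds at every root of unity.
\end{corollary}
\begin{proof} A basis of a free module remains a basis after extension of scalars.
\end{proof}

\section{Arbitrary linear orders}

We return to an arbitrary field $\mathbb F$. The hypothesis on the order in Theorem \ref{thm:main} cannot simply be dropped.

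\begin{example}\label{ex:bad}\rm Let $n=2$ and $q^2=1/2$. In the notation (\ref{eq:alt}),
\[
W_2\star W_0+W_1\star W_{-1}=W_0\star\tilde G_1\star W_1-\tfrac12\,\tilde G_1\star\tilde G_1+\tfrac52\,\tilde G_2,
\]
since both sides equal $4\,xyxy+3\,xyyx+3\,yxxy+2\,yxyx$. So (\ref{eq:alt}) is not a PBW basis in any order with $W_2<W_0<\tilde G_1<W_1<W_{-1}$.
\end{example}

\begin{definition}\rm We call $q$ {\it exceptional} if $(q^2-1)^{-1}$ is a root of a monic polynomial with integer coefficients.
\end{definition}

\noindent An exceptional $q$ is algebraic over the prime field. Since $q$ is not a root of unity, this forces characteristic zero. If $q=a/b$ is a rational number in lowest terms, then $b^2/(a^2-b^2)$ is not an integer, so $q$ is not exceptional.

\begin{proposition}\label{prop:good}
If $q$ is not exceptional, then $\Omega$ is a PBW basis for $U$ in every linear order.
\end{proposition}
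\begin{proof} Fix a length. Let $b'_1,\ldots,b'_d$ be the ordered monomials of that length. Let $b_j$ be obtained from $b'_j$ by arranging the factors in a fixed separated order. By Corollary \ref{cor:ex}, $b'_j-q^{e_j}b_j\in(q^2-1)\mathcal A$ for some integers $e_j$. So by Theorem \ref{thm:main}, the matrix expressing the $b'_j$ in the basis $\{b_j\}$ has determinant in $q^e+(q^2-1)\Lambda$, where $e=\sum e_j$.

Suppose that this determinant is zero. Then $q$ is a root of some $f(t)=1-(t^2-1)g(t)$ with $g\in\mathbb Z[t,t^{-1}]$. For large $N$ we have $t^{2N}f(t)f(-t)=F(t^2-1)$, where $F$ is an integer polynomial with $F(0)=1$. The reciprocal polynomial of $F$ is monic and vanishes at $(q^2-1)^{-1}$, a contradiction.
\end{proof}

\noindent For the converse we attach a scalar to each order on a finite set of intervals. We will show that this scalar can be made zero, and that a zero obstructs spanning. Put $p=q^{-2}$ and $h=p-1$.

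\begin{definition}\label{def:value}\rm For $n\geq2$ let $\mathcal I_n$ be the set of integer pairs $(a,b)\neq(0,n)$ with $0\leq a<b\leq n$. Fix a linear order on $\mathcal I_n$. For $S=\{c_1<\cdots<c_k\}\subseteq\{1,\ldots,n-1\}$ put $c_0=0$, $c_{k+1}=n$, and
\[
P_S=\prod_{j=1}^k(Y_{c_j}-\theta_j),\qquad
\theta_j=\begin{cases}1&\text{if }(c_{j-1},c_j)<(c_j,c_{j+1}),\\ p&\text{otherwise.}\end{cases}
\]
The $P_S$ form a basis for the space of polynomials of degree at most one in each of the commuting variables $Y_1,\ldots,Y_{n-1}$. Let $\lambda$ be the linear functional on this space with $\lambda(1)=1$ and $\lambda(P_S)=0$ for $S\neq\emptyset$. The {\it value} of the order is $\lambda(Y_1\cdots Y_{n-1})\in\mathbb Z[p]$. Let $\mathcal S$ be the set of all values, for all $n$ and all orders.
\end{definition}

\begin{lemma}\label{lem:ops}
The set $\mathcal S$ contains $1$, $p$ and $1-h^2$. If it contains $\Delta_1,\Delta_2$, then it contains $\Delta_1\Delta_2$ and $\Delta_1+\Delta_2-1$.
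\end{lemma}
\begin{proof} The two orders on $\mathcal I_2$ have values $1,p$. For the order $(0,2)<(2,3)<(1,2)<(0,1)<(1,3)$ on $\mathcal I_3$, the functional $\lambda$ kills $Y_1-1$, $Y_2-1$ and $(Y_1-p)(Y_2-p)$. So the value is $2p-p^2=1-h^2$.

For $s=1,2$ take an order on $\mathcal I_{n_s}$ with functional $\lambda_s$ and value $\Delta_s$. Put $n=n_1+n_2-1$, $C_1=\{1,\ldots,n_1-1\}$ and $C_2=\{n_1,\ldots,n-1\}$. Let $\mathcal J_s\subseteq\mathcal I_n$ consist of the pairs with both entries in $C_s\cup\{0,n\}$. Then $\mathcal I_n$ is the disjoint union of $\mathcal J_1$, $\mathcal J_2$ and $C_1\times C_2$. Use the increasing bijection $\{0,\ldots,n_s\}\to C_s\cup\{0,n\}$ to transport the given order to $\mathcal J_s$, and $\lambda_s$ to the variables indexed by $C_s$. We extend these orders to $\mathcal I_n$ in two ways. In both, $\lambda_s(P_S)=0$ for $\emptyset\neq S\subseteq C_s$.

First take $\mathcal J_1<\mathcal J_2$, and for each $c\in C_1$ insert the pairs $(c,d)$, $d\in C_2$, directly after $(c,n)$. If $S$ meets $C_1$, then $P_S$ is $P_{S\cap C_1}$ times a polynomial in the variables indexed by $C_2$. Hence $\lambda=\lambda_1\otimes\lambda_2$, and the value is $\Delta_1\Delta_2$.

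Next take $\mathcal J_1<C_1\times C_2<\mathcal J_2$. Let $\eta$ denote evaluation of all variables at $1$. We claim that
\[
\lambda=\lambda_1\otimes\eta+\eta\otimes\lambda_2-\eta\otimes\eta.
\]
The right side sends $1\mapsto1$ and kills $P_S$ for $\emptyset\neq S\subseteq C_s$. If $S$ meets both $C_1$ and $C_2$, then $P_S$ has the factors $Y_c-1$ and $Y_d-1$, where $c=\max(S\cap C_1)$ and $d=\min(S\cap C_2)$. So all three terms kill $P_S$. This proves the claim, and the value is $\Delta_1+\Delta_2-1$.
\end{proof}

\begin{lemma}\label{lem:zero} If $q$ is exceptional, then $0\in\mathcal S$.
\end{lemma}
\begin{proof} The element $h^{-1}=-1-(q^2-1)^{-1}$ is an algebraic integer. So $\mathbb Q(h)$ is a number field and $1\in h\mathbb Z[h]=h\mathbb Z[p]$. Put $H=\{\Delta-1\mid\Delta\in\mathcal S\}$. By Lemma \ref{lem:ops}, $H$ contains $0,h,-h^2$, and it contains $a+b$ and $a+b+ab$ whenever it contains $a,b$. We show that $H$ is an additive group.

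Let $\Gamma$ be the convex cone generated by $H$ in the finite-dimensional real algebra $L=\mathbb Q(h)\otimes_{\mathbb Q}\mathbb R$. For $a,b\in H$ and an integer $k\geq1$ we have $ka+kb+k^2ab\in H$. Dividing by $k^2$ and letting $k\to\infty$, we see that $ab$ lies in the closure $\overline\Gamma$. Hence $\overline\Gamma$ is closed under multiplication. So it contains $\pm h^j$ for all $j\geq2$, and these elements span $L$. Thus $\Gamma$ is a dense convex subset of $L$, and therefore $\Gamma=L$.

Let $a\in H$. By Carath\'eodory's theorem, $-a$ is a nonnegative combination of linearly independent elements of $H$. The coefficients are rational, since all these vectors lie in $\mathbb Q(h)$. So $-ka\in H$ for some integer $k\geq1$, and $-a=-ka+(k-1)a\in H$.

The group $H$ contains $p^j-1$ for all $j\geq0$, so it contains $h\mathbb Z[p]$. In particular $-1\in H$.
\end{proof}

\begin{theorem}\label{thm:all}
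The following are equivalent:
\begin{enumerate}
\item[\rm(i)] for every $n\geq2$, the set $\Omega$ is a PBW basis for $U$ in every linear order;
\item[\rm(ii)] $q$ is not exceptional.
\end{enumerate}
\end{theorem}
\begin{proof} Proposition \ref{prop:good} shows that (ii) implies (i). Now let $q$ be exceptional. By Lemma \ref{lem:zero}, some order on some $\mathcal I_n$ has value $0$. Here $n\geq3$, since the values for $n=2$ are $1,p$. Identify $(a,b)\in\mathcal I_n$ with $[a;b-a]\in\Omega$, and extend the order to $\Omega$ in any way. We show that the element $[0;n]$ of $U$ is not in the span of the ordered monomials.

Only the monomials that use each letter exactly once matter. For a nonempty $S\subseteq I$, cut the cycle $I$ at the vertices in $S$, and let $b_S$ be the ordered product of the resulting arcs. Thus $b_{\{c\}}=[c;n]$. The relevant ordered monomials are the $b_S$ with $S\neq\{0\}$.

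For a word $w$ that uses each letter once, let $D(w)$ be the set of $c\in I$ such that $x_c$ stands to the left of $x_{c-1}$. The sets $D(w)$ are exactly the nonempty proper subsets of $I$, since these correspond to the acyclic orientations of an $n$-cycle. On the polynomials of degree at most one in each of $Y_0,\ldots,Y_{n-1}$, define a linear map
\[
\Psi:\ \prod_{c\in D}Y_c\ \mapsto\ (-q)^{-|D|}\sum_{D(w)=D}w.
\]
Its kernel is spanned by $1$ and $Y_0\cdots Y_{n-1}$, and $\Psi(Y_c)=-q^{-1}b_{\{c\}}$.

Let $|S|\geq2$. The words in $b_S$ are those with $D(w)\subseteq S$, and the weight of $w$ is a product over $c\in S$. Suppose that the arc with target $c$ is less than the arc with source $c$. Then $c$ contributes $q^{-1}$ if $c\in D(w)$ and $1$ otherwise, and we put $\theta_c=1$. In the opposite case $c$ contributes $1$ if $c\in D(w)$ and $q^{-1}$ otherwise, and we put $\theta_c=p$. Under $\Psi$ these two cases correspond to the factors $1-Y_c$ and $q^{-1}-qY_c$. Hence $b_S$ is a nonzero multiple of $\Psi(Q_S)$, where $Q_S=\prod_{c\in S}(Y_c-\theta_c)$.

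Define $\mu(f)=\lambda(\partial f/\partial Y_0)$, with $\lambda$ as in Definition \ref{def:value}. Since the value of the order is $0$, the functional $\mu$ kills the kernel of $\Psi$. It kills $Y_c$ for $c\neq0$. It also kills each $Q_S$ with $|S|\geq2$, because $\partial Q_S/\partial Y_0$ is $P_{S\setminus\{0\}}$ if $0\in S$ and is zero otherwise. But $\mu(Y_0)=1$. So $b_{\{0\}}=[0;n]$ is not in the span of the other $b_S$.
\end{proof}

\noindent We give an application to the $q$-Onsager algebra $\mathcal O_q$. Its associated graded algebra for the length filtration is the algebra $U$ with $n=2$. Zhu \cite[Section~6]{zhu} shows that the initial form of each alternating generator of $\mathcal O_q$ is a nonzero multiple of the corresponding alternating word.

\begin{corollary}
The alternating generators $W_{-k},\tilde G_{k+1},W_{k+1}$ $(k\geq0)$ of $\mathcal O_q$ form a PBW basis in every separated order. If $q$ is not exceptional, they form a PBW basis in every linear order.
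\end{corollary}
\begin{proof} A PBW basis of initial forms lifts to a PBW basis of the filtered algebra \cite[Lemma~2.6]{zhu}. Apply Theorem \ref{thm:main} and Proposition \ref{prop:good}.
\end{proof}

\section{The other affine types}

In this section we take the generic case. Let $(a_{ij})$ be any affine Cartan matrix, with positive integers $d_i$ such that $(d_ia_{ij})$ is symmetric. Define $\mathbb V$ and $U$ as before, using $\langle x_i,x_j\rangle=d_ia_{ij}$. Let $\mathfrak g$ be the corresponding complex Kac--Moody algebra, with derived algebra $\mathfrak g'$, positive part $\mathfrak n$, and minimal positive imaginary root $\delta$. Write $\mathcal U(\mathfrak n)$ for the enveloping algebra. A {\it subword} will mean a nonempty block of consecutive letters.
\medskip

\noindent We use two consequences of the quantum Gabber--Kac theorem \cite[Section~33.1]{lusztig}; see also \cite[Section~2]{leclerc}. First, $U$ and $\mathcal U(\mathfrak n)$ have the same dimension in each degree of the root lattice. Second, for the form that makes the words orthonormal, $U$ is the orthogonal complement of the concatenation ideal generated by the $q$-Serre elements. Thus a word lies in $U$ if and only if it has no subword
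\begin{align}
x_i^kx_jx_i^l\qquad(i\neq j,\quad k+l=1-a_{ij}).
\label{eq:forbid}
\end{align}
For $\widehat{\mathfrak{sl}}_2$, Ruan \cite{ruan2} used this criterion to list the words in $U$.

\begin{theorem}\label{thm:types}
The algebra $U$ has a PBW basis consisting of words if and only if the type is one of
\[
A^{(1)}_\ell\ (\ell\geq1),\qquad C^{(1)}_\ell\ (\ell\geq2),\qquad A^{(2)}_{2\ell}\ (\ell\geq1),\qquad D^{(2)}_{\ell+1}\ (\ell\geq2).
\]
In these types the words can be chosen so that every linear order gives a PBW basis.
\end{theorem}
\begin{proof} By the tables in \cite[Chapter~4]{kac}, every other affine diagram has a vertex $i$ with a single neighbor $j$ and $a_{ij}=a_{ji}=-1$. Suppose that $U$ has a PBW basis of words. Comparing Hilbert series, we see that this basis has $\dim\mathfrak n_\nu$ elements of each degree $\nu$. So $U$ contains a word $w$ of degree $3\delta$. It involves every letter, and it contains $x_i$ at least three times. By (\ref{eq:forbid}), the only other letter that can stand next to $x_i$ is $x_j$, and $w$ avoids $x_ix_ix_j$, $x_jx_ix_i$, $x_jx_ix_j$. So $x_i$ can occur only as the first or last letter of $w$, a contradiction.

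Type $A^{(1)}_\ell$ is covered by Proposition \ref{prop:good}. In the three remaining families the diagram is a path $0,1,\ldots,\ell$, whose end edges are multiple and whose other edges are simple. For $i\in\{0,\ell\}$ put $w_i=x_ix_i$ if the simple root $\alpha_i$ is shorter than its neighbor, and $w_i=x_i$ otherwise. Let $\mathbf w$ be the doubly infinite word with period
\[
w_0\,x_1\cdots x_{\ell-1}\,w_\ell\,x_{\ell-1}\cdots x_1.
\]
It has the following property: for $i\neq j$, the runs of $x_i$ directly to the left and right of any occurrence of $x_j$ have total length $-a_{ij}$. So by (\ref{eq:forbid}), every subword of $\mathbf w$ lies in $U$.

Number the gaps between consecutive letters of $\mathbf w$ by $k\in\mathbb Z$, from left to right. Let $l_i(k),r_i(k)$ be the lengths of the runs of $x_i$ directly to the left and right of gap $k$. On a complex vector space with basis $\{v_k\}$, define $e_iv_k=v_{k+1}$ if $r_i(k)>0$ and $e_iv_k=0$ otherwise. Also define
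\[
f_iv_k=l_i(k)\bigl(r_i(k)+1\bigr)v_{k-1},\qquad\qquad h_iv_k=\bigl(l_i(k)-r_i(k)\bigr)v_k.
\]
Then $[e_i,f_i]=h_i$, and $e_if_j=f_je_i=0$ for $i\neq j$. The above property gives $[h_i,e_j]=a_{ij}e_j$ and $[h_i,f_j]=-a_{ij}f_j$. It also shows that every monomial in a Serre relation acts as zero. So we have a $\mathfrak g'$-module \cite[Section~9.11]{kac}, graded by the root lattice. Its annihilator in $\mathfrak g'$ is graded, hence an ideal of $\mathfrak g$, and it does not contain $\mathfrak g'$. By \cite[Proposition~1.7]{kac} such an ideal is central. Therefore $\mathfrak n$ acts faithfully.

Embed the graded dual of $\mathcal U(\mathfrak n)$ in the ordinary shuffle algebra by the algebra homomorphism $\varphi\mapsto\sum\varphi(e_{i_m}\cdots e_{i_1})\,x_{i_1}\cdots x_{i_m}$. The matrix coefficient from $v_k$ to $v_{k+m}$ becomes the subword of $\mathbf w$ between these two gaps. By faithfulness, the subwords of degree $\nu$ restrict to a spanning set for $\mathfrak n_\nu^*$. For each $\nu$ choose subwords that restrict to a basis, and let $X$ be the set of all chosen words.

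A shuffle product of $m$ elements of $X$ kills every product of fewer than $m$ elements of $\mathfrak n$. Take the basis of $\mathfrak n$ dual to $X$. Between the shuffle monomials with $m$ factors and the PBW monomials with $m$ factors, the pairing is diagonal with nonzero diagonal entries. So the monomials in $X$ are linearly independent in the ordinary shuffle algebra. They are the specializations at $q=1$ of the ordered $q$-shuffle monomials, for any order on $X$. Hence the latter are linearly independent over $\mathbb Q(q)$. They form a basis for $U$ by the equality of dimensions.
\end{proof}

\section{Open problems}

\begin{problem}\rm In the proof of Theorem \ref{thm:all} the rank $n$ depends on $q$. For a fixed $n$, determine the exceptional $q$ for which some order fails. By Example \ref{ex:bad}, such $q$ exist for $n=2$.
\end{problem}

\begin{problem}\rm In the generic case, determine all orders on $\Omega$ whose ordered monomials form a $\Lambda$-basis for $U_\Lambda$.
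\end{problem}

\begin{problem}\rm For the types $C^{(1)}_\ell$, $A^{(2)}_{2\ell}$, $D^{(2)}_{\ell+1}$ we treated only generic $q$. Find an analog of Theorem \ref{thm:main} for these types.
\end{problem}

\end{document}
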